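# Short proofs for Kendall's regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kendall's regression fits a sparse parametric model to kernel estimates of a conditional Kendall's tau. We give short proofs of the two main theorems of Derumigny and Fermanian on this estimator. The finite-distance bound follows from a single inequality for U-statistics, with fewer assumptions and better constants. The asymptotic law for a growing design follows from a quadratic identity and Lindeberg's theorem. The original statement of this law omits a bias term. We give a counterexample to it and prove the corrected statement under weaker rate conditions.

## 1 Introduction

Conditional Kendall's tau describes how the dependence between two random variables changes with a covariate. Let $(X_j,Z_j)$, $j=1,\dots,n$, with $n\ge2$, be i.i.d. in $\mathbb R^2\times\mathbb R^p$. Let $f(x,z)$ be their density and $f_Z(z):=\int f(x,z)\,dx$. Call two points $x,y\in\mathbb R^2$ concordant if $(x_1-y_1)(x_2-y_2)>0$, and discordant if this product is negative. Let $g(x,y)$ be any of
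$$2\cdot\mathbf 1_{\rm conc}-1,\qquad \mathbf 1_{\rm conc}-\mathbf 1_{\rm disc},\qquad 1-2\cdot\mathbf 1_{\rm disc}.$$
In each case $g$ is symmetric and $|g|\le1$. The conditional Kendall's tau is $\tau(z):=\mathbb E[g(X_1,X_2)\mid Z_1=Z_2=z]$.

Derumigny and Fermanian [DF] study the model
$$\Lambda(\tau(z))=\psi(z)^T\beta^*,\qquad z\in\mathcal Z. \tag{1}$$
Here $\mathcal Z\subset\mathbb R^p$ is compact, and the link $\Lambda:[-1,1]\to\mathbb R$ and the dictionary $\psi:\mathcal Z\to\mathbb R^{p'}$ are known. We write $\mathcal T:=\tau(\mathcal Z)$. Given a kernel $K$ and $K_h:=h^{-p}K(\cdot/h)$, the first step computes
$$\hat\tau(z):=\frac{\sum_{j,k}K_h(Z_j-z)K_h(Z_k-z)\,g(X_j,X_k)}{\big(\sum_jK_h(Z_j-z)\big)^2}$$
at fixed points $z'_1,\dots,z'_{n'}\in\mathcal Z$. The three choices of $g$ are the symmetrizations of those in [DF], so they give the same three estimators. The second step takes any
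$$\hat\beta\in\arg\min_\beta\ \frac1{n'}\sum_{i=1}^{n'}\big(\Lambda(\hat\tau(z'_i))-\psi(z'_i)^T\beta\big)^2+\lambda|\beta|_1. \tag{2}$$

The two main results about $\hat\beta$ are a finite-distance bound [DF, Theorem 5] and an asymptotic law as $n,n'\to\infty$ [DF, Theorem 14]. The first rests on an exponential bound for $\hat\tau$ from Derumigny and Fermanian (2019), in which the numerator and the denominator are controlled separately. Proposition 3 in the arXiv version of that paper adds a third inequality for the diagonal terms. Derumigny (2019) extends the approach to conditional U-statistics in the sense of Stute (1991), again with a separate bound for the denominator. The second result is proved in [DF] by a Hájek projection, a convexity argument and the estimation of several remainders, one of which involves sums over six sample indices.

Our proofs view $\hat\tau$ as a ratio of two quadratic forms in one random measure. For a bounded symmetric function $F$ and signed measures $\mu,\nu$ on $\mathbb R^2$, set $F[\mu,\nu]:=\iint F\,d\mu\,d\nu$. Then $|F[\mu,\nu]|\le\|F\|_\infty\|\mu\|\|\nu\|$, where $\|\cdot\|$ is the total variation norm. Define
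$$\mu_z(dx):=f(x,z)\,dx,\qquad \hat\mu_z:=\frac1n\sum_jK_h(Z_j-z)\,\delta_{X_j},\qquad \bar\mu_z:=\mathbb E\hat\mu_z=\int K(u)\,\mu_{z+hu}\,du,$$
with total masses $f_Z(z)$, $\hat f(z)$ and $\bar f(z)$. Dropping $z$ from the notation,
$$\tau=\frac{g[\mu,\mu]}{f_Z^2},\qquad \hat\tau=\frac{g[\hat\mu,\hat\mu]}{\hat f^2},\qquad\text{and we set}\quad \bar\tau:=\frac{g[\bar\mu,\bar\mu]}{\bar f^2}.$$
Both proofs start from the identity
$$\hat f^2\,(\hat\tau-c)=(g-c)[\hat\mu,\hat\mu],\qquad c\in\mathbb R. \tag{3}$$

- With $c=\tau\pm\varepsilon$, a deviation of $\hat\tau$ is read off the *sign* of a quadratic form. The denominator never has to be bounded.
- With $c=\bar\tau$, the right-hand side is exactly a centered linear term plus a degenerate quadratic term. A single first-moment estimate then controls all remainders.

The tools are classical. Clearing the denominator of a ratio goes back to Fieller (1932), and the linear-plus-degenerate expansion to von Mises (1947) and Hoeffding (1948). The Lasso argument is that of Bickel et al. (2009). The Taylor bound on the bias and the use of disjoint kernel windows come from Derumigny and Fermanian. No result of theirs is used without proof.

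Section 2 states the finite-distance bound and Section 3 the asymptotic law. They are proved, independently of each other, in Appendices A and B. Appendix C contains the assumptions on the first step and the bias lemma. Numbering and comments refer to the arXiv text of [DF], which we have not compared with the journal version.

**Remark 1.** We make explicit four points that the proofs in [DF] use tacitly.

1. Since $\Lambda$ is defined on $[-1,1]$, its argument in (2) is the point of $[-1,1]$ nearest to $\hat\tau$, and is $0$ if $\hat f=0$.
2. We take $h\le1$. The smoothness of $f$ and the upper bound on $f_Z$ hold wherever the kernel puts mass, so that Taylor's formula and the variance bounds apply.
3. In Section 2, the neighborhood of $\mathcal T$ on which $|\Lambda'|\le C_{\Lambda'}$ has the radius needed for the mean value theorem. Otherwise $\Lambda$ could be made arbitrarily steep just outside it without changing any constant.
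4. In Section 3, $\psi$ is bounded and almost everywhere continuous. Otherwise weak convergence of the design would not imply convergence of its Gram matrix.

## 2 Finite-distance bounds on $\hat\beta$

Let $\mathbb Z'$ be the matrix with rows $\psi(z'_i)^T$, and let $\|v\|_{n'}:=|v|_2/\sqrt{n'}$. Suppose that the support $\mathcal S$ of $\beta^*$ has at most $s$ elements. The restricted eigenvalue condition $RE(s,3)$ is
$$\kappa:=\min\Big\{\frac{\|\mathbb Z'\delta\|_{n'}}{|\delta|_2}\ :\ \delta\ne0,\ |\delta_{J^c}|_1\le3|\delta_J|_1\text{ for some }J\text{ with }|J|\le s\Big\}>0.$$
Fix $t>0$.

**Assumption 2.1.** The components of $\psi$ are bounded by $C_\psi$ on $\mathcal Z$. At every point of $[-1,1]$ within distance $t/(C_\psi C_{\Lambda'})$ of $\mathcal T$, the link is differentiable and $|\Lambda'|\le C_{\Lambda'}$.

With the constants of Appendix C, set
$$C_0:=\frac{C_\psi C_{\Lambda'}(f_{\min}^2+8f_{\max}^2)}{f_{\min}^4},\qquad C_2:=\Big(16\,C_0f_{\max}\int K^2\Big)^2,\qquad C_3:=\frac{64}3\,C_0C_K^2.$$

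**Theorem 2 (Fixed design).** *Let Assumptions C.1–C.3 and 2.1 and the condition $RE(s,3)$ hold. Take $\lambda=\gamma t$ with $\gamma\ge4$, and $h^\alpha\le\alpha!\,t/(8C_0C_{XZ,\alpha})$. With probability at least*
$$1-2n'\exp\Big(-\frac{(n-1)h^{2p}t^2}{C_2+C_3t}\Big),$$
*we have, for all $1\le q\le2$,*
$$\|\mathbb Z'(\hat\beta-\beta^*)\|_{n'}\le\frac{(\gamma+2)t\sqrt s}{\kappa},\qquad|\hat\beta-\beta^*|_q\le\frac{4^{2/q-1}(\gamma+2)\,t\,s^{1/q}}{\kappa^2}.$$

This implies [DF, Theorem 5], which has the same $C_2$ and $C_3$. That theorem has $4(\gamma+1)$ in place of $\gamma+2$, and subtracts a further term $2n'\exp(-C_1nh^p)$ from the probability. It also requires a second upper bound on $h$ and a separate smoothness assumption on $f_Z$.

## 3 Asymptotic behavior of $\hat\beta$

### 3.1 Asymptotic law when $n$ and $n'$ jointly tend to infinity

Now $p$ and $p'$ are fixed, while $n'$, $h$ and $\lambda$ depend on $n$. Set $r:=(nn'h^p)^{1/2}$. A subscript $i$ denotes evaluation at $z'_i$, as in $\psi_i$ or $\bar\tau_i$.

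**Assumption 3.1.**

(i) $K$ is supported in $[-1,1]^p$, and $|z'_i-z'_j|_\infty>2h$ for $1\le i<j\le n'$.

(ii) $n'\to\infty$, $h\to0$, $n'/(nh^p)\to0$ and $r\lambda\to0$.

(iii) The measures $n'^{-1}\sum_i\delta_{z'_i}$ converge weakly to a law with density $f_\infty$. On $\mathcal Z$, $\psi$ is bounded and almost everywhere continuous.

(iv) $V_1:=\int\psi\psi^Tf_\infty$ is invertible.

(v) $\Lambda$ is twice continuously differentiable near $\mathcal T$, and $f_Z$ is continuous near $\mathcal Z$.

These conditions follow from those of [DF, Theorem 14], read as in Remark 1. In place of (ii), that theorem assumes
$$n'\big(nh^{p+4\alpha}+h^{2\alpha}+(nh^p)^{-1}\big)\to0,\qquad r\lambda\to0,\qquad nh^{p+\alpha}/\ln n'\to\infty. \tag{4}$$

Define
$$\sigma^2(z):=\mathbb E[g(X_1,X_3)g(X_2,X_3)\mid Z_1=Z_2=Z_3=z]-\tau(z)^2,$$
$$\rho(z):=\frac{4\Lambda'(\tau(z))^2\sigma^2(z)}{f_Z(z)}\int K^2,\qquad V_2:=\int\rho\,\psi\psi^Tf_\infty.$$
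This is the matrix $V_2$ obtained in the proof in [DF]. The formula in their statement has two misprints: it lacks the factor $4$ and the square on $\tau$. Finally, for large $n$, define the deterministic quantities
$$\Sigma:=\frac1{n'}\sum_i\psi_i\psi_i^T,\qquad B_n:=\Sigma^{-1}\frac1{n'}\sum_i\psi_i\big(\Lambda(\bar\tau_i)-\Lambda(\tau_i)\big).$$

**Theorem 3 (Joint asymptotic law).** *Under Assumptions C.1–C.3 and 3.1, we have $B_n=O(h^\alpha)$ and*
$$r(\hat\beta-\beta^*-B_n)\xrightarrow{D}\mathcal N(0,V_1^{-1}V_2V_1^{-1}).$$
*The same limit holds for $r(\hat\beta-\beta^*)$ if and only if $rB_n\to0$. In particular, it holds when $nn'h^{p+2\alpha}\to0$.*

### 3.2 The bias term

Theorem 14 of [DF] asserts this limit for $r(\hat\beta-\beta^*)$ under (4) alone. Its proof finds a bias of order $h^{2\alpha}$, in the computation of the expectation of the term called $T_4$. That computation keeps the product of two Taylor remainders. It omits the products of one remainder with the density itself, which are of order $h^\alpha$.

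By Theorem 3, the original conclusion holds under (4) whenever $B_n=O(h^{2\alpha})$, and the criterion $rB_n\to0$ identifies all the cases in which it holds. It does not hold in general.

**Proposition 4.** *There is a model satisfying all the assumptions of [DF, Theorem 14] and of Theorem 3 in which the first coordinate of $r(\hat\beta-\beta^*)$ tends to $+\infty$ in probability.*

## References

- Bickel, P. J., Ritov, Y. and Tsybakov, A. B. (2009). Simultaneous analysis of Lasso and Dantzig selector. *Ann. Statist.* 37, 1705–1732.
- Derumigny, A. (2019). Estimation of a regular conditional functional by conditional U-statistics regression. arXiv:1903.10914.
- [DF] Derumigny, A. and Fermanian, J.-D. (2018). About Kendall's regression. arXiv:1802.07613. Journal version: On Kendall's regression, *J. Multivariate Anal.* 178 (2020), 104610.
- Derumigny, A. and Fermanian, J.-D. (2019). On kernel-based estimation of conditional Kendall's tau: finite-distance bounds and asymptotic behavior. *Depend. Model.* 7, 292–321. arXiv:1810.06234.
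- Fieller, E. C. (1932). The distribution of the index in a normal bivariate population. *Biometrika* 24, 428–440.
- Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.* 19, 293–325.
- Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58, 13–30.
- Nelsen, R. B. (2006). *An Introduction to Copulas*, 2nd ed. Springer.
- Serfling, R. J. (1980). *Approximation Theorems of Mathematical Statistics*. Wiley.
- Stute, W. (1991). Conditional U-statistics. *Ann. Probab.* 19, 812–825.
- von Mises, R. (1947). On the asymptotic distribution of differentiable statistical functions. *Ann. Math. Statist.* 18, 309–348.

## A Proofs of the finite-distance results

### A.1 A technical lemma

We use Bernstein's inequality for U-statistics (Hoeffding, 1963; Serfling, 1980, Section 5.6.1, Theorem A). Let $H_{jk}$ be a symmetric function of the $j$-th and $k$-th of $n$ i.i.d. observations, with $|H_{12}|\le b$ and $\mathbb EH_{12}^2\le v$. If $U$ is the average of the $H_{jk}$ over $j\ne k$, then
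$$\mathbb P(U-\mathbb EU\ge x)\le\exp\Big(-\frac{\lfloor n/2\rfloor x^2}{2v+4bx/3}\Big),\qquad x>0. \tag{5}$$

Let $\eta:=C_{XZ,\alpha}h^\alpha/\alpha!$ be the bias bound of Lemma 7 in Appendix C.

**Lemma 5.** *Under Assumptions C.1–C.3, let $z\in\mathcal Z$, $0<\varepsilon\le2$ and $8\eta\le a\le\varepsilon f_{\min}^2/2$. Then*
$$\mathbb P\big(\hat f=0\text{ or }|\hat\tau-\tau|\ge\varepsilon\big)\le2e^{-A},\qquad A:=\frac{(n-1)h^{2p}a^2}{(16f_{\max}\int K^2)^2+(64/3)C_K^2a}.$$

*Proof.* We may assume that $(n-1)h^{2p}a\ge8C_K^2$. Otherwise $A<3/8<\ln2$ and the bound exceeds one.

Set $F_\pm:=\pm(g-\tau)-\varepsilon$, so that $|F_\pm|\le4$. On the event considered, $F_\pm[\hat\mu,\hat\mu]\ge0$ for at least one sign. If $\hat f\ne0$, this follows from (3). If $\hat f=0$, it holds because the two forms add up to $-2\varepsilon\hat f^2=0$.

Fix $F\in\{F_+,F_-\}$ and put $H_{jk}:=K_h(Z_j-z)K_h(Z_k-z)F(X_j,X_k)$. We can take
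$$b=4C_K^2h^{-2p},\qquad v=16\Big(f_{\max}\int K^2\Big)^2h^{-2p}.$$
By Lemma 7,
$$\mathbb EU=F[\bar\mu,\bar\mu]\le F[\mu,\mu]+4\eta=-\varepsilon f_Z^2+4\eta\le-a.$$
Moreover, $n^2F[\hat\mu,\hat\mu]\le n(n-1)U+nb$, and $b/(n-1)\le a/2$ by our initial assumption. Hence $F[\hat\mu,\hat\mu]\ge0$ implies $U-\mathbb EU\ge a/2$. By (5), with $\lfloor n/2\rfloor\ge(n-1)/2$, this has probability at most $e^{-A}$. $\square$

### A.2 Proof of Theorem 2

Set $\varepsilon:=t/(C_\psi C_{\Lambda'})$ and $a:=t/C_0$. Then $a\le\varepsilon f_{\min}^2/9$, the condition on $h$ reads $8\eta\le a$, and $A=(n-1)h^{2p}t^2/(C_2+C_3t)$.

Let $\xi_i:=\Lambda(\hat\tau(z'_i))-\Lambda(\tau(z'_i))$. If $\varepsilon\le2$, Lemma 5 and the mean value theorem give $\max_i|\xi_i|\le C_{\Lambda'}\varepsilon$ with probability at least $1-2n'e^{-A}$. If $\varepsilon>2$, this bound always holds, since both arguments of $\Lambda$ lie in $[-1,1]$. On this event, $|\mathbb Z'^T\xi/n'|_\infty\le t$.

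Put $d:=\hat\beta-\beta^*$. Comparing the criterion (2) at $\hat\beta$ and at $\beta^*$ gives
$$\|\mathbb Z'd\|_{n'}^2\le2t|d|_1+\lambda\big(|d_{\mathcal S}|_1-|d_{\mathcal S^c}|_1\big)=(\gamma+2)t|d_{\mathcal S}|_1-(\gamma-2)t|d_{\mathcal S^c}|_1.$$
Since $\gamma\ge4$, we get $|d_{\mathcal S^c}|_1\le3|d_{\mathcal S}|_1$. Therefore $\kappa|d|_2\le\|\mathbb Z'd\|_{n'}$ and $|d|_1\le4\sqrt s\,|d|_2$. The display now yields
$$\|\mathbb Z'd\|_{n'}^2\le(\gamma+2)t\sqrt s\,\|\mathbb Z'd\|_{n'}/\kappa.$$
This proves the first bound and shows that $|d|_2\le(\gamma+2)t\sqrt s/\kappa^2$. The second bound follows from Hölder's inequality:
$$|d|_q\le|d|_1^{2/q-1}|d|_2^{2-2/q}\le(4\sqrt s)^{2/q-1}|d|_2.\qquad\square$$

## B Proofs of the asymptotic results

### B.1 A technical lemma

Throughout this appendix, the assumptions of Theorem 3 hold and $n$ is large. Constants, including those in $O(\cdot)$, depend neither on $n$ nor on $z\in\mathcal Z$.

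Since $f(x,\cdot)$ and $f_Z$ are continuous, Scheffé's lemma shows that $z\mapsto\mu_z$ is continuous in total variation near $\mathcal Z$. By compactness,
$$\sup_{z\in\mathcal Z,\ |u|_\infty\le1}\|\mu_{z+hu}-\mu_z\|\to0. \tag{6}$$
Thus $\tau$ and $\rho$ are continuous, and $\bar\mu_z\to\mu_z$, $\bar f\to f_Z$ and $\bar\tau\to\tau$ uniformly on $\mathcal Z$.

Also $|\tau(z)|<1$. Indeed, by Lebesgue's density theorem, $\mu_z$ charges all four quarters of some axis-parallel square, so both concordant and discordant pairs have positive probability. Hence $\Lambda'$ and $\Lambda''$ are bounded on a compact neighborhood $\mathcal T'\subset(-1,1)$ of $\mathcal T$.

Set $G:=g-\bar\tau(z)$, so that $G[\bar\mu_z,\bar\mu_z]=0$. The functions
$$\ell_z(x):=\frac{2\Lambda'(\bar\tau(z))}{\bar f(z)^2}\int G(x,y)\,\bar\mu_z(dy)$$
are uniformly bounded and satisfy $\int\ell_z\,d\bar\mu_z=0$.

**Lemma 6.** *There are constants $c,C>0$ and random variables $R_z\ge0$ such that $\mathbb ER_z\le C/(nh^p)$ and*
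$$\Big|\Lambda(\hat\tau(z))-\Lambda(\bar\tau(z))-\int\ell_z\,d\hat\mu_z\Big|\le CR_z\qquad\text{on }\{R_z\le c\}.$$

*Proof.* Write $\nu:=\hat\mu-\bar\mu=n^{-1}\sum_j\nu_j$. The measures $\nu_j:=K_h(Z_j-z)\delta_{X_j}-\bar\mu$ are i.i.d. and centered, and $\mathbb E\|\nu_j\|^2=O(h^{-p})$. Set
$$D:=\nu(\mathbb R^2),\qquad L:=2G[\nu,\bar\mu],\qquad Q:=G[\nu,\nu],\qquad R_z:=D^2+L^2+|Q|.$$
Both $D$ and $L$ are averages of centered i.i.d. variables, so $\mathbb E(D^2+L^2)=O(1/(nh^p))$.

The variables $G[\nu_j,\nu_k]$, $j<k$, are orthogonal. Indeed, in a product of two distinct ones, some index occurs only once, and integrating over that observation gives zero. Using $|G|\le2$, we obtain
$$\mathbb E|Q|\le\frac1n\mathbb E\big|G[\nu_1,\nu_1]\big|+\frac2{n^2}\Big(\tbinom n2\mathbb E\,G[\nu_1,\nu_2]^2\Big)^{1/2}\le\frac5n\,\mathbb E\|\nu_1\|^2=O\Big(\frac1{nh^p}\Big).$$

Identity (3), centered at $\bar\tau$, reads $(\bar f+D)^2(\hat\tau-\bar\tau)=L+Q$. For a small enough $c$, on $\{R_z\le c\}$ we therefore have
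$$\hat\tau-\bar\tau=L/\bar f^2+O(|Q|+|LD|)=L/\bar f^2+O(R_z).$$
In particular $(\hat\tau-\bar\tau)^2=O(R_z)$, and the segment from $\bar\tau$ to $\hat\tau$ lies in $\mathcal T'$. Taylor's formula gives $\Lambda(\hat\tau)-\Lambda(\bar\tau)=\Lambda'(\bar\tau)L/\bar f^2+O(R_z)$, and the main term equals $\int\ell_z\,d\hat\mu_z$. $\square$

### B.2 Proof of Theorem 3

By Assumption 3.1(iii)–(iv), $\Sigma\to V_1$, which is invertible. The optimality condition for (2) provides a vector $e$ with $|e|_\infty\le1$ such that
$$\Sigma(\hat\beta-\beta^*-B_n)=\frac1{n'}\sum_i\psi_i\big(\Lambda(\hat\tau_i)-\Lambda(\bar\tau_i)\big)-\frac\lambda2e.$$

By Lemma 6 and Markov's inequality, $\sum_iR_i=O_P(n'/(nh^p))=o_P(1)$. So all the $R_i$ are at most $c$ with probability tending to one. Moreover,
$$\frac r{n'}\sum_iR_i=O_P\Big(\sqrt{n'/(nh^p)}\Big)=o_P(1).$$
Since $r\lambda\to0$, it follows that
$$r\Sigma(\hat\beta-\beta^*-B_n)=\sum_{j=1}^n\zeta_j+o_P(1),\qquad\zeta_j:=\frac1r\sum_i\psi_i\,K\Big(\frac{Z_j-z'_i}h\Big)\ell_i(X_j).$$

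The $\zeta_j$ are i.i.d. and centered. By Assumption 3.1(i), *at most one term in $\zeta_j$ is nonzero*. Hence $|\zeta_j|\le C/r\to0$, so Lindeberg's condition holds. For the same reason, the covariance has no cross terms:
$$n\,\mathbb E\zeta_1\zeta_1^T=\frac1{n'}\sum_i\psi_i\psi_i^T\rho_h(z'_i),\qquad\rho_h(z):=\int K^2(u)\int\ell_z^2\,d\mu_{z+hu}\,du.$$
By (6), uniformly in $x$ and $z$,
$$\ell_z(x)\to\frac{2\Lambda'(\tau(z))}{f_Z(z)}\big(\mathbb E[g(x,X_1)\mid Z_1=z]-\tau(z)\big).$$
Thus $\rho_h\to\rho$ uniformly, and the covariance tends to $V_2$ by Assumption 3.1(iii). The theorems of Lindeberg and Slutsky give the stated limit.

For the bias, $(g-\tau)[\mu,\mu]=0$, so Lemma 7 gives
$$\bar f^2\,|\bar\tau-\tau|=\big|(g-\tau)[\bar\mu,\bar\mu]\big|\le2\eta.$$
Hence $B_n=O(h^\alpha)$. Finally, adding a deterministic sequence to a weakly convergent one preserves the limit law if and only if that sequence tends to zero. $\square$

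### B.3 Proof of Proposition 4

Take $p=1$, $\mathcal Z=[0,1]$, $K=\frac12\mathbf 1_{[-1,1]}$ and $\alpha=2$. Let $f_Z$ be a smooth compactly supported density equal to $1/4$ on $[-1,2]$. Given $Z=z$, let $X$ have the Farlie–Gumbel–Morgenstern density
$$1+\theta(z)(1-2x_1)(1-2x_2)\qquad\text{on }[0,1]^2,$$
where $\theta$ is smooth, $|\theta|\le1$, and $\theta(z)=z^2/8$ on $[-1,2]$. Kendall's tau in this family is $2\theta/9$ (Nelsen, 2006, Example 5.2). So (1) holds with $\Lambda$ the identity, $\psi(z)=(1,z^2)^T$ and $\beta^*=(0,1/36)^T$. All the smoothness assumptions are satisfied.

The density is affine in $\theta$. Hence $\bar\mu_z/\bar f(z)$ belongs to the same family, with parameter $(z^2+h^2/3)/8$. Therefore $\bar\tau=\tau+h^2/108$ and $B_n=(h^2/108,0)^T$.

As design, take the van der Corput sequence $\frac12,\frac14,\frac34,\frac18,\frac58,\dots$. It is equidistributed in $[0,1]$, and its first $n'$ terms are at mutual distance at least $1/(2n')$. For large $n$, choose $h=n^{-1/5}$, $n'=\lfloor n^{1/10}\rfloor$ and $\lambda=1/n$. The separation condition holds, and so does (4), because
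$$n'\big(nh^9+h^4+(nh)^{-1}\big)=3n'n^{-4/5},\qquad r\lambda=(n'h/n)^{1/2},\qquad nh^3=n^{2/5}.$$
But the first coordinate of $rB_n$ equals $\sqrt{n'}/108\to\infty$, while $r(\hat\beta-\beta^*-B_n)$ is tight by Theorem 3. $\square$

## C Technical results on the first step

The following are Assumptions D.1, D.3 and D.4 of [DF], read as in Remark 1. The symmetry of $K$ is not needed.

**Assumption C.1.** $K$ is integrable, $|K|\le C_K$ and $\int K=1$. For some integer $\alpha\ge2$, all moments of $K$ of orders $1,\dots,\alpha-1$ vanish. The bandwidth satisfies $0<h\le1$.

**Assumption C.2.** On $\mathcal Z$, we have $0<f_{\min}\le f_Z\le f_{\max}$. The upper bound also holds on $\mathcal Z+h\operatorname{supp}K$.

**Assumption C.3.** For every $x$, the function $f(x,\cdot)$ is $\alpha$ times differentiable on a fixed open set containing $\mathcal Z+[0,1]\cdot\operatorname{supp}K$. There is a constant $C_{XZ,\alpha}>0$ such that, for every $z\in\mathcal Z$,
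$$\int|K(u)K(v)|\,M(u,v,x,y)\,du\,dv\,dx\,dy\le C_{XZ,\alpha},$$
where, all derivatives being taken in the covariate,
$$M:=\sum_{k=0}^\alpha\binom\alpha k\sum_{i_1,\dots,i_\alpha=1}^p|u_{i_1}\cdots u_{i_k}v_{i_{k+1}}\cdots v_{i_\alpha}|\sup_{w\in[0,1]}\big|\partial_{i_1\dots i_k}f(x,z+wu)\,\partial_{i_{k+1}\dots i_\alpha}f(y,z+wv)\big|.$$

**Lemma 7.** *Under Assumptions C.1–C.3, for every $z\in\mathcal Z$ and every bounded $F$,*
$$\big|F[\bar\mu_z,\bar\mu_z]-F[\mu_z,\mu_z]\big|\le\eta\,\|F\|_\infty,\qquad\eta=C_{XZ,\alpha}h^\alpha/\alpha!.$$

*Proof.* Put $\varphi(w):=f(x,z+wu)f(y,z+wv)$. The density of $\bar\mu_z\otimes\bar\mu_z-\mu_z\otimes\mu_z$ at $(x,y)$ is
$$\iint K(u)K(v)\big(\varphi(h)-\varphi(0)\big)\,du\,dv.$$
Expand $\varphi$ at $0$. The terms of orders $1,\dots,\alpha-1$ are homogeneous polynomials in $(u,v)$ of those degrees, so they integrate to zero by Assumption C.1. By Leibniz's rule, the remainder is at most $Mh^\alpha/\alpha!$ in absolute value. Integrating in $(x,y)$ and using Assumption C.3 gives the result. $\square$
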